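\documentclass[12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{frontmatter}

\title{Maximal projection constants in fixed codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the maximal relative projection constant $\lambda_\R(N-2,N)$ for every $N$. More generally, suppose that $\K^m$ admits a maximal equiangular tight frame with $M$ vectors. Deregowska and Lewandowska found $\lambda_\K(N-m,N)$ when $M$ divides $N$. We show that for all large $N$ this constant is attained by the complement of a frame of $M$ vectors, each repeated $\lfloor N/M\rfloor$ or $\lceil N/M\rceil$ times. In the real case the threshold is explicit, and the constant is the largest value of finitely many explicit semidefinite programs of order $M$. In the complex case a threshold is necessary.

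With no assumption on $m$, we identify the term of order $1/N$ in $\lambda_\K(N-m,N)$.
\end{abstract}

\begin{keyword}
maximal relative projection constant \sep equiangular tight frames \sep Seidel matrices \sep Sidelnikov-Welch bound
\MSC 41A65 \sep 41A44 \sep 46B20 \sep 42C15
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\K=\R$ or $\K=\C$. For a subspace $Y$ of a Banach space $X$ over $\K$, the \textit{relative projection constant} $\lambda(Y,X)$ is the infimum of the norms of the projections from $X$ onto $Y$. The \textit{maximal relative projection constants} are
$$
\lambda_\K(m,N):=\sup\{\lambda(Y,\ell_\infty^{(N)}(\K)):\ Y\subset \ell_\infty^{(N)}(\K),\ \dim Y=m\}.
$$
Their supremum over $N$ is the \textit{maximal absolute projection constant} $\lambda_\K(m)$ (see \cite[III.B.5]{W}). They can be computed from the following formula.

\begin{thm}[\cite{CLe}; see also \cite{FS}]\label{formula}
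For $N\geq m$,
$$
\lambda_\K(m,N)=\max\Big\{\sum_{i,j=1}^Nt_it_j|U^*U|_{ij}:\ t\in\R_+^N,\ \|t\|=1,\ U\in\K^{m\times N},\ UU^*=I_m\Big\}.
$$
\end{thm}

Throughout, $m\geq2$, and we put
$$
M=\tfrac{m(m+1)}2,\quad \varphi=\tfrac1{\sqrt{m+2}}\quad(\K=\R),\qquad\quad
M=m^2,\quad\varphi=\tfrac1{\sqrt{m+1}}\quad(\K=\C).
$$
Thus $M$ is the real dimension of the space of self-adjoint $m\times m$ matrices, and $(M-1)\varphi^2=\frac Mm-1$. A \textit{maximal equiangular tight frame} (maximal ETF) is a system of $M$ unit vectors in $\K^m$ with $\sum_a x_ax_a^*=\frac MmI_m$ and $|\langle x_a,x_b\rangle|=\varphi$ for $a\neq b$. Real examples are known for $m=2,3,7,23$. Complex ones are conjectured to exist for all $m$ \cite{Z}.

\begin{thm}[\cite{DL1}]\label{absolute}
We have $\lambda_\K(m)\leq\delta_m:=\frac mM(1+(M-1)\varphi)$, with equality if $\K^m$ admits a maximal ETF.
\end{thm}

For fixed dimension $m$, the sequence $\lambda_\R(m,N)$ is eventually constant \cite{KMMP}. We are concerned with fixed codimension. Basso \cite{B} proved that $\lambda_\R(N-m,N)\to\lambda_\R(m)+1$; the case $m=2$ had been considered by Soko{\l}owski \cite{So}. Recently, Deregowska and Lewandowska obtained exact values along an arithmetic progression.

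\begin{thm}[\cite{DL2}]\label{multiples}
If $\K^m$ admits a maximal ETF and $M$ divides $N$, then
$$\lambda_\K(N-m,N)=\lambda_\K(m)+1-\frac{2m}N.$$
\end{thm}

For $N>M$ not divisible by $M$, the only earlier exact values that we know of are $\lambda_\R(2,4)=\frac43$ \cite{CL} and $\lambda_\R(3,5)=\frac{5+4\sqrt2}7$ \cite{CLe}.

In this paper, we remove the divisibility assumption. In real codimension two the answer is complete (Theorem~\ref{two}). If $N\geq3$, $n$ is the integer nearest to $N/3$ and $n'=N-2n$, then $\lambda_\R(N-2,N)$ is the unique solution $x\geq2-\frac1n$ of
\begin{equation}\label{root}
\sqrt{\Big(x-2+\frac2n\Big)\Big(x-2+\frac2{n'}\Big)}+\sqrt{(x-1)\Big(x-2+\frac1n\Big)}=1 .
\end{equation}
This reduces to a quadratic equation. The first new values are
$$
\lambda_\R(5,7)=\tfrac{173+12\sqrt{42}}{143},\qquad
\lambda_\R(6,8)=\tfrac{44+6\sqrt{11}}{35},\qquad
\lambda_\R(8,10)=\tfrac{196+4\sqrt{399}}{143}.
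$$

In every other codimension admitting a maximal ETF, we treat all but finitely many $N$ (Theorem~\ref{main}). Write $N=kM+r$ with $0\leq r<M$. For large $N$, the maximum in Theorem~\ref{formula} is attained by the complement of a frame of $M$ vectors, of which $r$ are repeated $k+1$ times and the others $k$ times. In particular,
$$
\lambda_\K(N-m,N)=\lambda_\K(m)+1-\frac{2m}N-\frac{2m\,r(M-r)}{M^2k(k+1)N}+O(N^{-4}).
$$
In the real case $k\geq25M\sqrt{m+2}$ suffices, and the $M$ vectors have the sign pattern of a maximal ETF. This gives an exact formula, which has a closed form for $N\equiv\pm1\pmod M$.

One would like this description to hold for all $N\geq M$. Over $\C$ it fails for $m=2$, $N=6$ (Proposition~\ref{prism}). Over $\R$ it holds for $m=2$; for $m=3,7,23$ we leave open the finitely many $N$ below the threshold.

Finally, for every $m$ and both fields, we show in Theorem~\ref{general} that
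$$
\lambda_\K(N-m,N)=\lambda_\K(m)+1-\frac{2\sigma_\K(m)}N+o\Big(\frac1N\Big),
$$
where $\sigma_\K(m)\in[\lambda_\K(m)^2,m]$ is defined by the frames that nearly attain $\lambda_\K(m)$.

Our starting point is the polynomial majorant of \cite{DL1,DL2}, which goes back to Bukh and Cox \cite{BC}, together with the following case of the recursive Sidelnikov-Welch inequality.

\begin{thm}[{\cite[Theorem 2.1]{DL2}}]\label{SW}
Let $c_\R=3\varphi^2$ and $c_\C=2\varphi^2$. For unit vectors $x_i\in\K^m$ and real numbers $w_i$,
$$
\sum_{i,j}w_iw_j|\langle x_i,x_j\rangle|^4\geq c_\K\sum_{i,j}w_iw_j|\langle x_i,x_j\rangle|^2 .
$$
If equality holds, then $\sum_iw_i|\langle x_i,x\rangle|^4$ is a constant multiple of $\|x\|^4$.
\end{thm}

The equality case of Theorem~\ref{absolute} was analyzed by Kobos \cite{Ko}. Here we keep the remainder terms. Rounding the multiplicities to integers costs only $O(N^{-3})$, whereas one misplaced pair of vectors costs a multiple of $N^{-2}$. This forces the structure of the extremal frames.

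\section{Estimates for weighted frames}

A \textit{system} of length $L$ is a pair $(t,U)$, where $t\in\R_+^L$, $\|t\|=1$, and $U\in\K^{m\times L}$ satisfies $UU^*\leq I_m$. It is \textit{Parseval} if $UU^*=I_m$. We write the columns of $U$ as $u_i=\|u_i\|x_i$ with unit vectors $x_i$, and set $T=\diag(t)$,
$$
w_i=t_i\|u_i\|,\qquad c_{ij}=|\langle x_i,x_j\rangle|,\qquad s=\sum_iw_i,
$$
$$
\Pi=\sum_{i,j}w_iw_jc_{ij},\qquad E=\sum_{i,j}w_iw_jc_{ij}^2 .
$$
The Cauchy-Schwarz inequality and the bound $2w_iw_j\leq t_i^2\|u_j\|^2+t_j^2\|u_i\|^2$ give
\begin{equation}\label{basic}
s^2\leq m,\qquad E\leq\sum_it_i^2\sum_j|\langle x_i,u_j\rangle|^2\leq1 .
\end{equation}
For a vector $\mathbf n=(n_1,\dots,n_L)$ of positive integers, let
$$
F_{\mathbf n}=\Pi-2\sum_a\frac{w_a^2}{n_a},\qquad
\Phi(\mathbf n)=\max\{F_{\mathbf n}:\ (t,U)\text{ Parseval of length }L\}.
$$
We write $F$ for $F_{(1,\dots,1)}$, and $f_N:=\lambda_\K(N-m,N)-1$ for $N>m$.

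The matrices $U^*U$ and $I_N-U^*U$ are complementary projections. So Theorem~\ref{formula} shows, as in \cite{DL2}, that $f_N$ is the maximum of $F$ over Parseval systems of length $N$. We call the maximizers \textit{extremal}.

Replacing each pair $(t_a,u_a)$ by $n_a$ copies of $(t_a,u_a)/\sqrt{n_a}$ gives the \textit{blow-up} of a system (compare \cite{B}). The value of $F$ on the blow-up is $F_{\mathbf n}$. Since zero pairs may be appended,
\begin{equation}\label{blowup}
f_N\geq\Phi(\mathbf n)\qquad\text{whenever }\ n_1+\dots+n_L\leq N .
\end{equation}

We first record the usual optimality conditions (compare \cite{CLe}).

\begin{lemma}\label{optimal}
Let $(t,U)$ be extremal and $P=U^*U$. Let $B$ be self-adjoint with $B_{ii}=-1$, and with $|B_{ij}|=1$ and $B_{ij}|P_{ij}|=P_{ij}$ for $i\neq j$. Put $C=TBT$ and $\Lambda=UCU^*$. Then
$$
UC=\Lambda U,\qquad \tr\Lambda=f_N,\qquad u_i^*\Lambda u_i=f_Nt_i^2\quad(i\in[1:N]).
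$$
\end{lemma}
{\sc Proof.} We have $\tr(T'BT'P')\leq f_N$ for every real unit vector $t'$ and every orthogonal projection $P'$ of rank $m$, with equality at $(t,P)$. Varying $P'$ gives $CP=PC$. Hence $UC=\Lambda U$ and $CP=U^*\Lambda U$. Varying $t'$ gives $(CP)_{ii}=f_Nt_i^2$.\hfill$\square$

\medskip
Next define, for $c\in[0,1]$,
$$
g(c)=\frac{(c-\varphi)^2(1-c)(1+2\varphi+c)}{2\varphi(1+\varphi)^2}\geq0,\qquad
b_0=\frac{\varphi(1+2\varphi)}{2(1+\varphi)^2}.
$$
Let $b_1=b_0/\varphi^2$ for $\K=\R$ and $b_1=1/(2\varphi)$ for $\K=\C$. In both cases $b_1+mb_0=\delta_m$.

\begin{lemma}\label{stable}
For a system of length $N$ with $s>0$, put $v_i=Nw_i/s$ and
$$
Q=\sum_{i,j}v_iv_jg(c_{ij})+2\sum_i(v_i-1)^2 .
$$
Then $\Pi\leq b_1+b_0s^2$ and
\begin{equation}\label{stab}
F\leq b_1+s^2\Big(b_0-\frac2N-\frac Q{N^2}\Big).
\end{equation}
For $\K=\R$ and $m=2$, the same holds with $(b_0,b_1)$ replaced by $(\frac5{18},\frac79)$.
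\end{lemma}
{\sc Proof.} We have the identity
$$
c+g(c)=\frac{c^2+\varphi^2}{2\varphi}-\frac{(c^2-\varphi^2)^2}{2\varphi(1+\varphi)^2}
=b_0+b_1c^2-\frac{c^4-c_\K c^2}{2\varphi(1+\varphi)^2}.
$$
Take $c=c_{ij}$, multiply by $w_iw_j$ and sum. By Theorem~\ref{SW} and \eqref{basic},
$$\Pi+\sum_{i,j} w_iw_jg(c_{ij})\leq b_0s^2+b_1.$$
It remains to note that $\sum_iw_i^2=\frac{s^2}N+\frac{s^2}{N^2}\sum_i(v_i-1)^2$.

In the real plane, let $\vartheta_i$ be the argument of $x_i$. For $c=|\cos\vartheta|$ we have $c+g(c)=\frac5{18}+\frac79c^2-\frac1{18}\cos4\vartheta$. Since $\sum_{i,j}w_iw_j\cos4(\vartheta_i-\vartheta_j)\geq0$, the same argument applies.\hfill$\square$

\medskip
For short systems we use the quadratic majorant that underlies the bound of K\"onig, Lewis and Lin \cite{KLL,FS}. Put
$$
\gamma=\frac{(1-\varphi)^2}{2\varphi},\qquad\kappa=\frac2\gamma,\qquad\text{so that}\qquad
\delta_m=\frac1{2\varphi}+m\Big(\frac\varphi2-\frac\gamma M\Big)>\frac1{2\varphi}.
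$$
Applying $2\varphi c\leq c^2+\varphi^2$ off the diagonal gives
\begin{equation}\label{quad}
\Pi\leq\frac E{2\varphi}+\frac\varphi2s^2-\gamma\sum_aw_a^2 .
\end{equation}

A \textit{Seidel matrix} is a real symmetric matrix $S$ with zero diagonal and entries $\pm1$ elsewhere. For a real system, let $\Pi_S=\sum_{a,b}w_aw_b(I+S)_{ab}\langle x_a,x_b\rangle$. Then $\Pi_S\leq\Pi$, and expanding the squares gives
\begin{equation}\label{signed}
\Pi_S=\frac E{2\varphi}+\frac\varphi2s^2-\gamma\sum_aw_a^2-\frac1{2\varphi}\sum_{a\neq b}w_aw_b\big(\langle x_a,x_b\rangle-\varphi S_{ab}\big)^2 .
\end{equation}
Writing $A_+$ for the positive part of a symmetric matrix $A$, we define
$$
B_{S,\mathbf n}=S+I-\diag\Big(\frac2{n_a}\Big),\qquad
\Psi(S,\mathbf n)=\max_{t\in\R_+^L,\ \|t\|=1}\tr\,(TB_{S,\mathbf n}T)_+ .
$$
Equivalently, $\Psi(S,\mathbf n)$ is the maximum of $\tr(B_{S,\mathbf n}Z)$ subject to $0\leq Z\leq\diag(p)$ and $\sum_ap_a=1$. This is a semidefinite program.

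\begin{lemma}\label{merge}
Let the indices of a real system be split into classes $I_1,\dots,I_L$ of sizes $n_1,\dots,n_L$. Suppose that $S$ is a Seidel matrix with $(I+S)_{ab}\langle x_i,x_j\rangle\geq0$ for all $i\in I_a$, $j\in I_b$. Then there is a system of length $L$, whose quantities we mark with primes, such that
$$
F\leq\Pi_S'-2\sum_a\frac{w_a'^2}{n_a}\leq\min\{F'_{\mathbf n},\Psi(S,\mathbf n)\}.
$$
\end{lemma}
{\sc Proof.} Let $t_a'^2=\sum_{i\in I_a}t_i^2$ and $t_a'u_a'=\sum_{i\in I_a}t_iu_i$, with $u'_a=0$ if $t'_a=0$. By the Cauchy-Schwarz inequality, $u_a'u_a'^*\leq\sum_{i\in I_a}u_iu_i^*$ and $w_a'^2\leq n_a\sum_{i\in I_a}w_i^2$. Also $\Pi_S'=\Pi$. This gives the first inequality. The middle expression is at most $F'_{\mathbf n}$. It equals $\tr(T'B_{S,\mathbf n}T'\,U'^*U')$, and $0\leq U'^*U'\leq I$, so it is also at most $\Psi(S,\mathbf n)$.\hfill$\square$

\section{Application to maximal relative projection constants}

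In this section $\K^m$ admits a maximal ETF, and $\lambda:=\lambda_\K(m)=\delta_m$. Let $N=kM+r$ with $k\geq1$ and $0\leq r<M$. Let $\mathbf n^*$ have $r$ entries equal to $k+1$ and $M-r$ entries equal to $k$. Put
$$
\rho=\frac rM,\qquad V=\rho(1-\rho),\qquad h_0=\frac{k(k+1)}{k+1-\rho},\qquad\varepsilon_N=\frac{2mV}{k(k+1)N}.
$$
The number $h_0\geq k$ is the harmonic mean of $\mathbf n^*$. A maximal ETF, scaled to be Parseval and given equal weights, has $w_a=\sqrt m/M$ and $\Pi=\lambda$. Hence
\begin{equation}\label{lower}
f_N\geq\Phi(\mathbf n^*)\geq\lambda-\frac{2m}{Mh_0}=\lambda-\frac{2m}N-\varepsilon_N .
\end{equation}

\begin{lemma}\label{balance}
Suppose that
\begin{equation}\label{cond}
\frac2{Mh_0}<\frac\varphi2-\frac\gamma M\qquad\text{and}\qquad M\kappa V(k+\kappa+2)<2k(k+\kappa).
\end{equation}
Let a system of length $L\leq M$ satisfy $F_{\mathbf n}\geq\lambda-\frac{2m}N-\varepsilon_N$, where $\sum_an_a=N$. Then $L=M$, $\mathbf n$ is a permutation of $\mathbf n^*$, and
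$$
F_{\mathbf n}\leq\lambda-\frac{2m}N-\varepsilon_N+\frac{2m\kappa V}{Mk^4}.
$$
\end{lemma}
{\sc Proof.} Put $n_a=0$ for $L<a\leq M$. Define $h>0$ by requiring $h+\kappa$ to be the harmonic mean of the $M$ numbers $n_a+\kappa$. The Cauchy-Schwarz inequality gives
$$
\sum_{a\leq L}\Big(\gamma+\frac2{n_a}\Big)w_a^2\geq s^2\Big(\sum_{a\leq M}\frac{n_a}{\gamma(n_a+\kappa)}\Big)^{-1}=s^2\Big(\frac\gamma M+\frac2{Mh}\Big).
$$
By \eqref{quad} and \eqref{basic}, $F_{\mathbf n}\leq\max\{\frac1{2\varphi},\lambda-\frac{2m}{Mh}\}$. The first condition in \eqref{cond} says that $\lambda-\frac{2m}{Mh_0}>\frac1{2\varphi}$. Therefore $F_{\mathbf n}\leq\lambda-\frac{2m}{Mh}$ and $h\geq h_0$.

Let $q=k+\kappa$, $y=q+1-\rho$ and $d=V/(k+1-\rho)\leq V/k$. Direct calculation gives
$$
(h_0+\kappa)y=q(q+1)-\kappa d,\qquad
\frac{q(q+1)}{h+\kappa}=y+\frac1M\sum_{a\leq M}\frac{(n_a-k)(n_a-k-1)}{n_a+\kappa}.
$$
All terms of the last sum are nonnegative. A term with $n_a\notin\{k,k+1\}$ is at least $\frac2{q+2}$. If there is such a term, then by \eqref{cond}
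$$
(h_0+\kappa)\frac{q(q+1)}{h+\kappa}\geq q(q+1)-\frac{\kappa V}k+\frac{2q}{M(q+2)}>q(q+1),
$$
which contradicts $h\geq h_0$. So $\mathbf n$ is a permutation of $\mathbf n^*$. Then $h-h_0=\kappa d/y\leq\kappa V/k^2$, and hence $\frac1{h_0}-\frac1h\leq\kappa V/k^4$.\hfill$\square$

\medskip
For $\K=\R$, let $\mathcal S_m$ be the finite set of Seidel matrices $S$ such that $I+\varphi S$ is the Gram matrix of a maximal ETF in $\R^m$. Each $S\in\mathcal S_m$ has the eigenvalue $\theta=(M-1)\varphi\geq1$ with multiplicity $m$, and its other eigenvalue is $-1/\varphi\leq-2$. Thus
\begin{equation}\label{seidel}
S^2=\alpha S+(M-1)I,\qquad\alpha=\theta-1/\varphi .
\end{equation}
The off-diagonal entries show that $\alpha$ is an integer. Below, $\mathbf 1$ and $J$ are the all-ones vector and matrix.

\begin{lemma}\label{closed}
Let $S\in\mathcal S_m$ and $\mathbf n\in\mathbb N^M$.
\begin{enumerate}[i)]
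\item $\Psi(S,\mathbf n)=\max\tr(TB_{S,\mathbf n}TP)\leq\Phi(\mathbf n)$, where the maximum is over unit vectors $t\in\R^M_+$ and orthogonal projections $P$ of rank $m$.
\item Let $\mathbf n=(n',n,\dots,n)$ and
$$
\beta=\frac{(m-1)(\theta+1-2/n)}{M-1},\qquad\alpha_1=\frac{\alpha+1-2/n}{M-1},\qquad\alpha_2=1-\frac2{n'}.
$$
Then $\Psi(S,\mathbf n)$ is the least $x\geq\max\{0,\beta,\beta+\alpha_1,\alpha_2\}$ such that
\begin{equation}\label{sqrt}
\sqrt{(x-\beta-\alpha_1)(x-\alpha_2)}+\sqrt{x(x-\beta)}\geq1 .
\end{equation}
\end{enumerate}
\end{lemma}
{\sc Proof.} Write $B=B_{S,\mathbf n}$. Since $\|B-S\|\leq1$, the $m$ largest eigenvalues of $B$ are nonnegative and the others are nonpositive. The same is then true of $TBT$. Together with $\tr(TBTU^*U)\leq F_{\mathbf n}$, this proves i).

For ii), change signs so that the first row of $S$ is $(0,1,\dots,1)$. By \eqref{seidel}, the remaining block $S'$ satisfies $S'\mathbf 1=\alpha\mathbf 1$. On $\mathbf 1^\perp$ its eigenvalues are $\theta$, with multiplicity $m-1$, and $-1/\varphi$. Its spectral projections are combinations of $I$, $J$ and $S'$, so they have constant diagonal. Therefore
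$$
B=\begin{pmatrix}\alpha_2&\mathbf 1^*\\ \mathbf 1&\alpha_1J+B'\end{pmatrix},
$$
where $B'\mathbf 1=0$ and all diagonal entries of $B'_+$ equal $\beta$.

Take $t_1^2=u$ and $t_a^2=q/(M-1)$ for $a>1$, where $q+u=1$. Then
\begin{equation}\label{twolevel}
\Psi(S,\mathbf n)\geq q\beta+\tr\begin{pmatrix}q\alpha_1&\sqrt{qu}\\ \sqrt{qu}&u\alpha_2\end{pmatrix}_+ .
\end{equation}
The choices $q=0,1$ show that $x=\Psi(S,\mathbf n)$ lies in the stated range. Since $x-q\beta$ dominates both eigenvalues of this matrix,
$$
\big((x-\beta-\alpha_1)q+xu\big)\big((x-\beta)q+(x-\alpha_2)u\big)\geq qu .
$$
Dividing by $qu$ and taking the infimum over $q/u$ gives \eqref{sqrt}.

Conversely, let $x$ lie in the stated range and satisfy \eqref{sqrt}. Choose $\xi\in[0,1]$ with $\xi^2\leq x(x-\beta)$ and $(1-\xi)^2\leq(x-\beta-\alpha_1)(x-\alpha_2)$. The matrix
$$
X=\begin{pmatrix}x&\xi\mathbf 1^*\\ \xi\mathbf 1&(x-\beta)J+B'_+\end{pmatrix}
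$$
satisfies $X\geq0$ and $X\geq B$, and its diagonal entries equal $x$. So $\tr(TBT)_+\leq\tr(TXT)=x$ for every unit vector $t$.\hfill$\square$

\medskip
We can now prove the general result. The real plane is treated in the next section.

\begin{thm}\label{main}
Assume that $\K^m$ admits a maximal ETF, with $m\geq3$ if $\K=\R$. Then for all sufficiently large $N$,
\begin{equation}\label{structure}
\lambda_\K(N-m,N)=1+\Phi(\mathbf n^*)
\end{equation}
and
\begin{equation}\label{expansion}
0\leq\lambda_\K(N-m,N)-\Big(\lambda_\K(m)+1-\frac{2m}N-\varepsilon_N\Big)\leq\frac{2m\kappa V}{Mk^4}.
\end{equation}
If $\K=\R$, it suffices that $k\geq25M\sqrt{m+2}$, and then
\begin{equation}\label{exact}
\lambda_\R(N-m,N)=1+\max_{S\in\mathcal S_m}\Psi(S,\mathbf n^*).
\end{equation}
For $r\in\{1,M-1\}$, this maximum is given by Lemma~\ref{closed} ii).
\end{thm}
{\sc Proof.} Fix an extremal system, and assume that $\frac2{Mk}<b_0$. Then $f_N>b_1$ by \eqref{lower}, so the bracket in \eqref{stab} is positive. Comparing \eqref{stab} with \eqref{lower} and using $s^2\leq m$, we obtain
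\begin{equation}\label{small}
Q\leq\frac{N^2\varepsilon_N}m\leq\frac M{2k},\qquad\Big(b_0-\frac2N\Big)(m-s^2)\leq\varepsilon_N\leq\frac m{2Mk^3}.
\end{equation}

\medskip\noindent
\textit{The real case.} Let $k\geq25M/\varphi$. We have $\varphi^2\leq\frac15$, $b_0\geq0.45\varphi$, $\gamma\geq\frac\varphi2$, $\kappa<6$ and $\frac\varphi2-\frac\gamma M\geq\frac\varphi3$. Hence \eqref{cond} and \eqref{small} hold.

We first find the classes. Since $Q\leq\varphi/50$, all $v_i^2\geq0.87$. Also $2\varphi g(c)\geq0.9(c-\varphi)^2(1-c)$. Consequently
\begin{equation}\label{pairs}
\sum_{i\neq j}(c_{ij}-\varphi)^2(1-c_{ij})\leq\frac{\varphi^2}{19},
\end{equation}
and by symmetry each term is at most $\varphi^2/38$. This leaves two possibilities for a pair $i\neq j$.
\begin{itemize}
\item $c_{ij}\leq\frac34$, and then $|c_{ij}-\varphi|<\varphi/3$.
\item $c_{ij}>\frac34$, and then $\min_\pm\|x_i\pm x_j\|^2=2(1-c_{ij})<0.6\varphi^2$.
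\end{itemize}
If $c_{ij},c_{jl}>\frac34$, then $c_{il}>1-1.2\varphi^2>\frac34$. So the condition $c_{ij}>\frac34$ is an equivalence relation. Let $I_1,\dots,I_L$ be its classes.

Change signs so that the vectors in each class have positive inner products. Inner products between different classes exceed $2\varphi/3$ in modulus. They change by less than $\sqrt{0.6}\,\varphi$ when one vector moves within its class. Hence their signs depend only on the classes, and they define a Seidel matrix $S$ of order $L$.

For representatives of the classes, \eqref{pairs} gives
$$
\sum_{a\neq b}(c_{ab}^2-\varphi^2)^2\leq\Big(\frac{7\varphi}3\Big)^2\frac{4\varphi^2}{19}<(1-\varphi^2)^2 .
$$
So the matrix $(c_{ab}^2)$ differs from $(1-\varphi^2)I+\varphi^2J$ by less than $1-\varphi^2$ in norm, and is positive definite. It is the Gram matrix of the matrices $x_ax_a^*$. Therefore $L\leq M$. By Lemmas~\ref{merge} and~\ref{balance}, $L=M$, the class sizes may be ordered to form $\mathbf n^*$, and \eqref{expansion} holds.

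We next show that $S\in\mathcal S_m$. We work with the system of length $M$ given by Lemma~\ref{merge} and omit the primes. From \eqref{signed}, \eqref{lower}, $E\leq1$ and $\sum_aw_a^2/n_a\geq s^2/N$, we get
\begin{multline*}
\Big(\frac\varphi2-\frac\gamma M-\frac2N\Big)(m-s^2)+\gamma\sum_a\Big(w_a-\frac sM\Big)^2\\
+\frac1{2\varphi}\sum_{a\neq b}w_aw_b\big(\langle x_a,x_b\rangle-\varphi S_{ab}\big)^2\leq\varepsilon_N .
\end{multline*}
The first coefficient is at least $\varphi/4$; in particular, $s^2\geq m/2$.

Let $H=I+\varphi S$, $H_w=(\sqrt{w_aw_b}H_{ab})$ and $G=(\sqrt{w_aw_b}\langle x_a,x_b\rangle)$. Let $R$ be an orthogonal projection of rank $m$ whose range contains that of $G$. Each row of $H$ has squared norm $M/m$. So, in the Hilbert-Schmidt norm,
\begin{gather*}
\Big\|\frac sMH-H_w\Big\|^2\leq\frac{2M}m\sum_a\Big(w_a-\frac sM\Big)^2\leq\frac{4M\varepsilon_N}{m\varphi},\qquad
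\|H_w-G\|^2\leq2\varphi\varepsilon_N,\\
\Big\|G-\frac smR\Big\|^2=E-\frac{s^2}m\leq\frac{4\varepsilon_N}{m\varphi}.
\end{gather*}
All three bounds are at most $2/(\varphi k^3)$. Hence
$$
\Delta:=\Big\|H-\frac MmR\Big\|\leq\frac{3M}s\sqrt{\frac2{\varphi k^3}}\leq\frac\varphi{20\sqrt{mM}} .
$$
It follows that the integer matrix
$$S^2-\alpha S-(M-1)I=\varphi^{-2}\Big(H^2-\frac MmH\Big)$$
has operator norm at most $\varphi^{-2}\Delta(\frac Mm+\Delta)\leq\frac1{10}\sqrt{M(m+2)/m^3}<1$. So it vanishes. Since $\tr H=M$, the matrix $\frac mMH$ is a projection of rank $m$, that is, $S\in\mathcal S_m$.

Now Lemma~\ref{merge} gives $f_N\leq\Psi(S,\mathbf n^*)$. On the other hand, Lemma~\ref{closed} and \eqref{blowup} give $\Psi(\widetilde S,\mathbf n^*)\leq\Phi(\mathbf n^*)\leq f_N$ for every $\widetilde S\in\mathcal S_m$. This proves \eqref{structure} and \eqref{exact}.

\medskip\noindent
\textit{The complex case.} Conditions \eqref{cond} hold for large $N$. By Lemma~\ref{balance}, it suffices to show that for large $N$ every extremal system is a blow-up of a system of length $M$, up to unimodular factors. Suppose that this fails along a sequence $N\to\infty$. We pass to subsequences when needed.

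By \eqref{small}, $v_i\to1$ and $g(c_{ij})\to0$ uniformly, and
$$
\sum_i(\|u_i\|-\sqrt m\,t_i)^2=2\sqrt m(\sqrt m-s)=O(N^{-3}).
$$
Thus $Nt_i^2\to1$ uniformly, and the vectors $y_i=u_i/t_i$ satisfy $\|y_i\|\to\sqrt m$ uniformly. The only zeros of $g$ in $[0,1]$ are $\varphi$ and $1$. So the indices again split into classes, and the Gram matrix argument shows that there are at most $M$ of them.

The classes shrink to lines spanned by unit vectors $z_1,\dots,z_L$ with $|z_a^*z_b|=\varphi$ for $a\neq b$. If $\pi_a=\lim\sum_{i\in I_a}t_i^2$, then $m\sum_a\pi_az_az_a^*=I_m$. Testing this on $z_a$ gives $\pi_a=1/M$. Hence $L=M$, and $(z_a)$ is a maximal ETF.

Let $\Omega_N(y)=\sum_jt_j^2|y_j^*y|$, viewed as a function on $\R^{2m}$. Lemma~\ref{optimal} says that
\begin{equation}\label{euler}
\nabla\Omega_N(y_i)=(\Lambda+2t_i^2I)y_i,\qquad y_i^*\Lambda y_i=f_N .
\end{equation}
Near each point $\sqrt m\,z_a$, the functions $\Omega_N$ converge in $C^2$ to $\Omega(y)=\frac{\sqrt m}M\sum_b|z_b^*y|$. Tightness gives $\nabla\Omega(\sqrt m\,z_a)=\frac\lambda m\sqrt m\,z_a$. Therefore $\Lambda\to\frac\lambda mI_m$.

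If the $y_i$ in each class agreed up to unimodular factors, then by \eqref{euler} their weights $t_i$ would agree too, and the system would be a blow-up. So some class $I_a$ contains $i,j$ for which $y_i$ is not a unimodular multiple of $y_j$. Choose phases so that $y_j\to y:=\sqrt m\,z_a$ and $y_j^*y_i>0$. Put $d=y_i-y_j$. Then $d\to0$, and we may assume that $d/\|d\|\to e$. The choice of phases gives ${\rm Im}\,y^*e=0$. The second equation in \eqref{euler} gives ${\rm Re}\,y^*e=0$. From the first equation,
$$
\nabla\Omega_N(y_i)-\nabla\Omega_N(y_j)-(\Lambda+2t_i^2I)d=2(t_i^2-t_j^2)y_j .
$$
Take the real inner product with the component of $d$ orthogonal to $y_j$, divide by $\|d\|^2$, and pass to the limit. We obtain $D^2\Omega(y)[e,e]=\lambda/m$.

We now compute this derivative directly. Put $\zeta_b=(z_b^*e)\,\overline{\sgn(z_b^*y)}$, so that $\zeta_a=0$ and $\sum_b|\zeta_b|^2=M/m$. A maximal ETF with equal weights gives equality in Theorem~\ref{SW}. So $\sum_b|z_b^*(y+\omega e)|^4$ is a multiple of $(m+|\omega|^2)^2$ for $\omega\in\C$. The coefficient of $\omega^2$ yields $\sum_b\zeta_b^2=0$. Hence
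$$
D^2\Omega(y)[e,e]=\frac1{M\varphi}\sum_b({\rm Im}\,\zeta_b)^2=\frac1{2m\varphi}<\frac\lambda m ,
$$
a contradiction.\hfill$\square$

\section{Codimension two}

In the real plane no threshold is needed. The proof uses a geometric alternative, which is related to the classification of Frankl and F\"uredi \cite{FF} applied by Basso \cite{B}.

\begin{lemma}\label{plane}
Let $x_1,\dots,x_N\in\R^2$ be unit vectors and $N\geq7$. After suitable changes of sign, one of the following holds.
\begin{enumerate}[(a)]
\item All inner products $\langle x_i,x_j\rangle$ are nonnegative.
\item The indices split into three nonempty classes, with nonnegative inner products within classes and nonpositive ones between classes.
\item There is a graph $\Gamma$ on $[1:N]$, with all degrees at most $4$, such that $\sum_{\{i,j\}\in\Gamma}d_{ij}^2\geq0.994$, where $d_{ij}=\max\{1-2c_{ij},0\}$.
\end{enumerate}
\end{lemma}
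{\sc Proof.} The conclusion is a closed condition, so we may assume that the $4N$ points $\pm x_i$, $\pm x_i^\perp$ are distinct. Color the points $\pm x_i$ black and the points $\pm x_i^\perp$ white. On the circle they form maximal runs of one color. Rotation by $\pi/2$ exchanges the colors. Hence there are $4L$ runs with $L$ odd, and this rotation shifts them by $L$.

Number the runs cyclically, starting from a black run $0$. Two black points make an acute angle exactly when the cyclic distance between their runs is less than $L$. If $L=1$, we move all $x_i$ to run $0$ by sign changes and obtain (a). If $L=3$, we move them to runs $0,4,8$ and obtain (b).

Let $L\geq5$. Deleting one index lowers $L$ by $0$ or $2$. So we can select five indices whose $20$ points alternate in color. The points in positions $0,4,8,12,16$ represent these five indices. Consecutive ones make acute angles with sum $2\pi$. By concavity of the cosine, the resulting $5$-cycle $\Gamma_0$ satisfies
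$$
\sum_{\{i,j\}\in\Gamma_0}d_{ij}\geq D:=5-10\cos\tfrac{2\pi}5 .
$$
Any further vector lies between two consecutive white points of this configuration. It can replace the black point between them without changing the cyclic order. Two further vectors thus give $5$-cycles $\Gamma_1$ and $\Gamma_2$ satisfying the same inequality. Any two of the three cycles share at most three edges.

The union $\Gamma$ of the cycles has degrees at most $4$. If $\mu_{ij}$ counts the cycles containing the edge $\{i,j\}$, then $\sum\mu_{ij}d_{ij}\geq3D$ and $\sum\mu_{ij}^2\leq15+18=33$. So $\sum d_{ij}^2\geq3D^2/11>0.994$.\hfill$\square$

\begin{thm}\label{two}
Let $N\geq3$, let $n$ be the integer nearest to $N/3$, and let $n'=N-2n$. Then $\lambda_\R(N-2,N)=1+\Phi(n',n,n)$, and this number is the unique solution $x\geq2-\frac1n$ of \eqref{root}.
\end{thm}
{\sc Proof.} Here $M=3$, $\varphi=\frac12$, $\gamma=\frac14$ and $\kappa=8$. Let $S=I-J\in\mathcal S_2$ and $\Psi^*=\Psi(S,(n',n,n))$. In Lemma~\ref{closed} we have $\beta=1-\frac1n$ and $\alpha_1=-\frac1n$, and the range of $x$ is $x\geq\beta$. The left side of \eqref{sqrt} is increasing, and at $x=\beta$ it is at most $1$. So $1+\Psi^*$ is the stated solution of \eqref{root}. Since $\Psi^*\leq\Phi(n',n,n)\leq f_N$, it remains to prove that $f_N\leq\Psi^*$.

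The solution of \eqref{root} is $\frac73-\frac4N$ if $3$ divides $N$. It is $\frac43$ for $N=4$ and $\frac{5+4\sqrt2}7$ for $N=5$. These cases follow from Theorem~\ref{multiples} and \cite{CL,CLe}. So let $N\geq7$ and $n'-n=\pm1$.

Put $X=N+\frac23(n'-n)$. Taking $q=2n/N$ in \eqref{twolevel} gives
\begin{align*}
N\Psi^*&\geq2n-4+\tfrac12\big(n'+\sqrt{n'^2+8nn'}\big)\\
&=\tfrac43N-4-\tfrac12\Big(X-\sqrt{X^2-\tfrac{16}9}\Big).
\end{align*}
Since $2X/N\geq\frac{11}6>\frac{16}9+\frac1{N^2}$, the last bracket is less than $1/N$. Thus
\begin{equation}\label{lowtwo}
f_N\geq\Psi^*>\frac43-\frac4N-\frac1{2N^2}.
\end{equation}
We apply Lemma~\ref{plane} to an extremal system.

\medskip\noindent
\textit{Case (a).} Lemma~\ref{merge} with one class gives $f_N\leq1-\frac2N$. This contradicts \eqref{lowtwo}.

\medskip\noindent
\textit{Case (c).} Here $g(c)=\frac19(2c-1)^2(1-c)(2+c)\leq\frac29$. If $d=1-2c\geq0$, then $g=\frac1{36}d^2(5+4d-d^2)$. Minimizing a positive definite quadratic gives, for all real $v,v'$,
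$$
2vv'g+\tfrac12(v-1)^2+\tfrac12(v'-1)^2\geq\frac{2g}{1+2g}\geq\frac5{18}d^2 .
$$
The last step holds because $2g\leq\frac49d^2\leq\frac15(4d-d^2)$. We sum over the edges of $\Gamma$ with $d_{ij}>0$. The degrees are at most $4$, so $Q\geq\frac5{18}\cdot0.994>0.276$. By Lemma~\ref{stable},
\begin{equation}\label{pent}
f_N\leq\frac79+s^2\Big(\frac5{18}-\frac2N-\frac{0.276}{N^2}\Big).
\end{equation}
For $N\geq8$ the bracket is positive. Then $s^2\leq2$ gives a contradiction with \eqref{lowtwo}.

For $N=7$ we need a lower bound on $s$. We have $f:=f_7\geq\Psi^*=\frac{30+12\sqrt{42}}{143}>0.7536$. The matrix $C$ of Lemma~\ref{optimal} satisfies $\tr C=-1$ and $\tr C^2=1$. The eigenvalues $\mu_1,\mu_2$ of $\Lambda$ are two of its seven eigenvalues, and their sum is $f$. Hence
$$
\mu_1^2+\mu_2^2\leq1-\tfrac15(1+f)^2<0.385,\qquad\frac{4\mu_1\mu_2}{f^2}>2-\frac{0.77}{f^2}>0.64 .
$$
In particular, $\Lambda$ is positive definite, and
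$$
s\sqrt f=\sum_i\|\Lambda^{1/2}u_i\|\|u_i\|\geq\tr\Lambda^{1/2}.
$$
So $s^2\geq1+2\sqrt{\mu_1\mu_2}/f>1.8$. Now \eqref{pent} gives $f<0.7534$, a contradiction.

\medskip\noindent
\textit{Case (b).} Let $\mathbf n$ be the vector of class sizes. Lemma~\ref{merge} gives $f_N\leq\Psi(S,\mathbf n)$, so it suffices to show that $\mathbf n$ is a permutation of $(n',n,n)$. For $N\geq13$ we have $k\geq4$, $h_0>4$ and $V=\frac29$. Then \eqref{cond} holds, and Lemma~\ref{balance} applies.

There remain $N=7,8,10,11$. Put $\eta_a=2-2/n_a$, so that $B_{S,\mathbf n}=\diag(\eta_a)-J$. By Lemma~\ref{closed} i), with $P=I-\nu\nu^*$,
$$
1+\Psi(S,\mathbf n)=\max_{t,\nu}\Big(\sum_at_a^2\eta_a(1-\nu_a^2)+\langle t,\nu\rangle^2\Big),
$$
where $t$ and $\nu$ are unit vectors in $\R^3$. Let $\tau>\max_a\eta_a$ and $D_a=\tau-\eta_a(1-\nu_a^2)$. By the Cauchy-Schwarz inequality, the expression above is at most $\tau$ whenever $\sum_a\nu_a^2/D_a\leq1$. Moreover,
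$$
\frac{\tau\nu_a^2}{D_a}-\nu_a^2=\frac{\eta_a\nu_a^2(1-\nu_a^2)}{\tau\nu_a^2+(\tau-\eta_a)(1-\nu_a^2)}
\leq\frac{\sqrt\tau-\sqrt{\tau-\eta_a}}{\sqrt\tau+\sqrt{\tau-\eta_a}}=:\psi(n_a).
$$
Thus $\sum_a\psi(n_a)\leq\tau-1$ implies $1+\Psi(S,\mathbf n)\leq\tau$. We have $\psi(1)=0$. The table gives a choice of $\tau$ for each $N$, and upper bounds for $\psi(2),\dots,\psi(N-2)$.
{\small
$$
\begin{array}{c|c|cccccccc}
N&\tau&2&3&4&5&6&7&8&9\\ \hline
7&1.750&.209&.345&.452&.548\\
8&1.825&.196&.317&.407&.481&.545\\
10&1.928&.181&.286&.360&.416&.462&.501&.534\\
11&1.965&.176&.277&.346&.398&.440&.474&.503&.529
\end{array}
$$}
Among triples with sum $N$ that are not permutations of $(n',n,n)$, the largest totals occur at $(3,3,1)$, $(4,2,2)$, $(4,4,2)$ and $(5,3,3)$. They are $0.690$, $0.799$, $0.901$ and $0.952$, each less than $\tau-1$. Since $\tau<1+f_N$ by \eqref{lowtwo}, all such triples are excluded.\hfill$\square$

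\medskip
The complex plane behaves differently: \eqref{structure} does not hold for all $N\geq M$.

\begin{prop}\label{prism}
For $\K=\C$ and $m=2$,
$$
\lambda_\C(4,6)\geq\frac{2+\sqrt{28/3}}3>1.685>\frac{5+\sqrt{46}}7\geq1+\Phi(2,2,1,1).
$$
\end{prop}
{\sc Proof.} Let $\omega=e^{2\pi{\rm i}/3}$. The six vectors $(\cos\vartheta,\omega^j\sin\vartheta)$ and $(\sin\vartheta,\omega^j\cos\vartheta)$, $j=0,1,2$, form a tight frame. With $z=\sin2\vartheta\geq0$, the moduli in each row of its Gram matrix add up to $1+2z+\sqrt{4-3z^2}$. For $z=4/\sqrt{21}$ this is $1+\sqrt{28/3}$. Scaling to a Parseval frame and taking equal weights gives $F=\frac13(1+\sqrt{28/3})-\frac23$. This proves the first inequality.

Now take a Parseval system of length $4$. Split $P=U^*U$ into $2\times2$ blocks, with diagonal blocks $P_1,P_2$ and off-diagonal block $Z$. Write the eigenvalues of $P_1$ as $\frac12+x\pm y$ with $y\geq0$. Those of $P_2$ are then $\frac12-x\mp y$, and $\|Z\|^2_{\rm HS}=\tr(P_1-P_1^2)=2(\frac14-x^2-y^2)$.

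Let $u=t_3^2+t_4^2$ and $q=1-u$. The blocks $P_1$ and $P_2$ contribute at most $qy$ and $-u(\frac12-x-y)$ to $F_{(2,2,1,1)}$. The off-diagonal blocks contribute at most $2\sqrt{qu}\,\|Z\|_{\rm HS}$. Two applications of the Cauchy-Schwarz inequality give
\begin{align*}
F_{(2,2,1,1)}&\leq-\tfrac u2+ux+y+\sqrt{8qu}\sqrt{\tfrac14-x^2-y^2}\\
&\leq\tfrac12\Big(\sqrt{\tfrac{23}7-7(u-\tfrac47)^2}-u\Big)\leq\frac{\sqrt{46}-2}7 ,
\end{align*}
as required.\hfill$\square$

\section{Arbitrary codimension}

We no longer assume that a maximal ETF exists. Define
$$
\sigma_\K(m)=\sup_{\eta>0}\ \inf\{s^2:\ (t,U)\text{ Parseval of any length},\ \Pi\geq\lambda_\K(m)-\eta\}.
$$
Since $\Pi^2\leq s^2E\leq s^2$ and $\Pi\leq b_1+b_0s^2$, we have
$$
\max\Big\{\lambda_\K(m)^2,\ m-\frac{\delta_m-\lambda_\K(m)}{b_0}\Big\}\leq\sigma_\K(m)\leq m .
$$
In particular, $\sigma_\K(m)=m$ if a maximal ETF exists. We do not know whether this equality holds for all $m$.

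\begin{thm}\label{general}
For every $m\geq2$ and both fields,
$$
\lim_{N\to\infty}N\big(\lambda_\K(m)+1-\lambda_\K(N-m,N)\big)=2\sigma_\K(m).
$$
\end{thm}
{\sc Proof.} Write $\lambda=\lambda_\K(m)$ and $\sigma=\sigma_\K(m)$. Fix $\eta>0$ with $(M+2)\sqrt\eta<1$. Partition the unit sphere into $p_0$ sets, within each of which $|\langle x,x'\rangle|\geq1-\eta$. For large $N$, put $p=\lceil\sqrt\eta N\rceil$ and choose a Parseval system with $\Pi\geq\lambda-N^{-2}$ and $s^2\leq\sigma+N^{-1}$. We will shorten it by a random version of Carath\'eodory's theorem.

Discard the pairs $(t_i,u_i)=(0,0)$. Splitting a pair into its multiples by $\sqrt\tau$ and $\sqrt{1-\tau}$ changes neither $\Pi$ nor $s$. So we may group the indices into at most $p+p_0$ cells, each with directions in a single set of the partition and with mass $\sum w_i\leq s/p$.

For each cell, consider the polytope of vectors $\xi\geq0$, indexed by the cell, for which the sums
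$$
\sum_i\xi_iu_iu_i^*,\qquad\sum_i\xi_it_i^2,\qquad\sum_i\xi_iw_i
$$
have the same values as for $\xi=\mathbf 1$. Its vertices have at most $M+2$ nonzero coordinates. Independently in each cell, choose a random vertex with mean $\mathbf 1$, and replace $(t_i,u_i)$ by $\sqrt{\xi_i}\,(t_i,u_i)$.

The result is a Parseval system of length $L\leq(M+2)(p+p_0)$ with the same $s$. The contribution to $\Pi$ of two different cells is unchanged in expectation. The contribution of a cell of mass $\mu$ with itself lies in $[(1-\eta)\mu^2,\mu^2]$, both before and after the change. Hence some outcome has
$$\Pi\geq\lambda-N^{-2}-\eta m/p.$$
For this outcome, take $n_a=\lfloor(N-L)w_a/s\rfloor+1$. Then $\sum_an_a\leq N$ and $\sum_aw_a^2/n_a\leq s^2/(N-L)$. By \eqref{blowup},
$$
\limsup_{N\to\infty}N(\lambda-f_N)\leq m\sqrt\eta+\frac{2\sigma}{1-(M+2)\sqrt\eta}.
$$
Letting $\eta\to0$ bounds the upper limit by $2\sigma$. In particular, $\liminf f_N\geq\lambda$.

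For the converse, an extremal system of length $N$ satisfies $f_N\leq\Pi-2s^2/N$ and $\Pi\leq\lambda$. So $\Pi\to\lambda$ along extremal systems, and $\liminf s^2\geq\sigma$ by the definition of $\sigma$. Since $N(\lambda-f_N)\geq2s^2$, the lower limit is at least $2\sigma$.\hfill$\square$

\end{document}
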